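\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{example}[theorem]{\sc Example}

\title[Commuting probability]{High commuting probability for Sylow subgroups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For subgroups $X,Y$ of a finite group $G$, the inequality $\Pr^*(X,Y)\ge\epsilon$ means that, for all primes $p\ne q$, some Sylow $p$-subgroup of $X$ and some Sylow $q$-subgroup of $Y$ have commuting probability at least $\epsilon$. Detomi, Senise and Shumyatsky proved that if $\Pr^*(\gamma_\infty(G),G)\ge\epsilon>0$, then $|G:F_2(G)|$ and the exponent of $G/F(G)$ are bounded in terms of $\epsilon$.

We give a short proof, with explicit bounds, which needs nothing deeper than Sylow's theorems and does not distinguish soluble from insoluble groups. Its main step is to show that two subgroups of coprime orders with high commuting probability contain subgroups of bounded index that centralize each other.
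\end{abstract}

\maketitle

\section{Introduction}

For subgroups $X,Y$ of a finite group $G$, let $\Pr(X,Y)$ be the proportion of pairs $(x,y)\in X\times Y$ with $xy=yx$. A lower bound on this number has strong structural consequences. The model result is due to P.~M.~Neumann \cite{neumann}: a group with $\Pr(G,G)\ge\epsilon>0$ has a normal subgroup of $\epsilon$-bounded index whose derived subgroup has $\epsilon$-bounded order. We call a quantity $(a,b,\dots)$-bounded when some function of $a,b,\dots$ alone is an upper bound for it. For later developments see \cite{dgms25,dgms26,ds22,eberhard,es}.

Let $Syl_p(G)$ be the set of Sylow $p$-subgroups of $G$ and $\pi(G)$ the set of prime divisors of $|G|$. Define $\Pr^*(X,Y)$ as the largest $\epsilon\le1$ such that, for all primes $p\ne q$, one can find $P\in Syl_p(X)$ and $Q\in Syl_q(Y)$ with $\Pr(P,Q)\ge\epsilon$. Trivial Sylow subgroups are allowed here; they impose no condition.

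Nilpotent groups are characterized by $\Pr^*(G,G)=1$. Detomi, Lucchini, Morigi and Shumyatsky \cite{dlms} showed that $\Pr^*(G,G)\ge\epsilon>0$ forces $|G:F_2(G)|$ to be $\epsilon$-bounded, where $F(G)$ is the Fitting subgroup and $F_2(G)/F(G)=F(G/F(G))$. Detomi, Senise and Shumyatsky \cite[Theorem 1.1]{dss} then weakened the hypothesis and strengthened the conclusion. Our purpose is to give a simpler proof of their theorem, in which $\gamma_\infty(G)$ denotes the last term of the lower central series.

\begin{theorem}\label{main}
Suppose that $G$ is a finite group in which $T=\gamma_\infty(G)$ satisfies $\Pr^*(T,G)\ge\epsilon>0$. Then
\begin{enumerate}
\item $F_2(G)$ has $\epsilon$-bounded index in $G$;
\item $G/F(G)$ has $\epsilon$-bounded exponent.
\end{enumerate}
\end{theorem}

The proof in \cite{dss} treats soluble groups first. That part combines coprime action, two Neumann-type lemmas from \cite{dlms}, and an earlier bound on $|[Q,H]|$ for coprime actions with large centralizers. The general case of (1) is then reduced to a bound on the order of a direct product of nonabelian simple groups \cite[Corollary 4.3]{dlms}. A further argument gives (2).

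None of these ingredients is needed here. We show by a variance computation that subgroups $H,K$ of coprime orders with $\Pr(H,K)\ge\epsilon$ contain subgroups of $\epsilon$-bounded index that commute elementwise (Lemma \ref{commute}). Neither of $H,K$ has to normalize the other, so the lemma applies directly to Sylow subgroups. It yields a large $p$-subgroup whose normalizer has bounded index, and taking the core of that normalizer yields a large normal $p$-subgroup. Both parts of Theorem \ref{main} follow, and simple groups never appear. The bound in \cite{dlms} already has a proof avoiding the classification of finite simple groups, so independence of the classification is not itself new.

The same method gives Theorems 1.2 and 1.4 of \cite{dss}, which we state next. They play no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{hall}
Let $G$ be a finite soluble group, $T=\gamma_\infty(G)$ and $\epsilon>0$. If for each $p\in\pi(G)$ some $P\in Syl_p(G)$ and some Hall $p'$-subgroup $H$ of $T$ satisfy $\Pr(P,H)\ge\epsilon$, then $F(G)$ has $\epsilon$-bounded index in $G$.
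\end{theorem}

Write $E(G)$ for the subgroup generated by the subnormal quasisimple subgroups of $G$, so that $F^*(G)=E(G)F(G)$ is the generalized Fitting subgroup.

\begin{theorem}\label{genfit}
Suppose that $G$ is a finite group in which $T=F^*(G)$ satisfies $\Pr^*(T,G)\ge\epsilon>0$. Then
\begin{enumerate}
\item $G/F(G)$ has $\epsilon$-bounded exponent;
\item $G/F(G)$ has $(s,\epsilon)$-bounded order, where $s=|\pi(F(G))|$.
\end{enumerate}
\end{theorem}

The other two theorems of \cite{dss}, on $\gamma_k(G)$ and $F_2^*(G)$, are derived there with the help of those above. We do not revisit these derivations.

We are not aware of an earlier statement of Lemma \ref{commute}. Its closest relatives are the versions of Neumann's theorem for a pair $(K,G)$ in \cite[Proposition 1.2]{ds22} and for two normal subgroups in \cite[Theorem 4.3]{es}. Its proof is a density increment argument, written as an extremal choice in the spirit of Chermak and Delgado \cite{cd}. Mili\'cevi\'c \cite{milicevic} likewise regularizes a dense relation between vector spaces, whose rows and columns are subspaces, by restricting to rows and columns. Two further ideas come from \cite{dlms}. Its criteria for nilpotency and solubility estimate the index of a subgroup one Sylow subgroup at a time. Also, both there and in \cite{dss}, one reaches $F_2(G)$ by first bounding the primes that divide $|G:F(G)|$.

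\section{Preliminaries}

From now on groups are finite. We fix $0<\epsilon\le1$ and put
$$m=\lfloor 2^{64/\epsilon^4}\rfloor,\qquad n=m!.$$
The core of a subgroup is the intersection of its conjugates. The action on cosets shows that the core of a subgroup of index at most $k$ has index dividing $k!$. As usual, $O_p(G)$ is the largest normal $p$-subgroup of $G$.

\begin{lemma}\label{commute}
Let $H,K$ be subgroups of coprime orders of a group, with $\Pr(H,K)\ge\epsilon$. Then there are $A\le H$ and $B\le K$ such that $[A,B]=1$ and $|H:A|\,|K:B|\le m$.
\end{lemma}

\begin{proof}
Put $\eta=\epsilon^2/8$. Choose subgroups $A\le H$ and $B\le K$ maximizing
$$\Pr(A,B)+\eta^2\log_2(|A||B|),$$
and let $\delta=\Pr(A,B)$. Comparison with the pair $(H,K)$ gives
$$\epsilon+\eta^2\log_2(|H:A|\,|K:B|)\le\delta\le1.$$
Hence $\delta\ge\epsilon$ and $|H:A|\,|K:B|\le m$. It remains to prove that $[A,B]=1$.

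For $x\in A$ let $f(x)=1/|B:C_B(x)|$. The mean of $f$ over a subgroup $C\le A$ is $\Pr(C,B)$, so comparison with the pair $(C,B)$ gives
$$\sum_{x\in C}(f(x)-\delta)\le\eta^2|C|\log_2|A:C|\le\eta^2|A|.$$
Take $C=C_A(y)$ and average over $y\in B$. A given $x\in A$ lies in $C_A(y)$ for a proportion $f(x)$ of the elements $y$. Since $\sum_{x\in A}(f(x)-\delta)=0$, we obtain
$$\sum_{x\in A}(f(x)-\delta)^2=\sum_{x\in A}f(x)(f(x)-\delta)\le\eta^2|A|.$$
Thus some value of $f$ is within $\eta$ of $\delta$, and so $|1/b-\delta|\le\eta$ for some divisor $b$ of $|B|$. By symmetry, $|1/a-\delta|\le\eta$ for some divisor $a$ of $|A|$. Both $1/a$ and $1/b$ are at least $\epsilon-\eta>\epsilon/2$, whence
$$|a-b|=ab\left|\frac1a-\frac1b\right|<\frac4{\epsilon^2}\cdot2\eta=1.$$
So $a=b$. As $a$ and $b$ are coprime, both equal $1$, and $\delta\ge1-\eta>3/4$.

If $[A,B]\ne1$, then at least half of the elements $x\in A$ lie outside $C_A(B)$, and each of these has $f(x)\le1/2$. This gives $\delta\le3/4$, a contradiction.
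\end{proof}

The bound $3/4$ in the last paragraph is well known (see \cite[Section 2]{dlms}). The next observation is also standard.

\begin{lemma}\label{core}
Let $D$ be a $p$-subgroup of a group $L$ with $|L:N_L(D)|\le k$. Then the image of $D$ in $L/O_p(L)$ has order dividing $k!$.
\end{lemma}

\begin{proof}
Let $M$ be the core of $N_L(D)$ in $L$. Then $D\cap M$ is normal in $M$, so $D\cap M\le O_p(M)\le O_p(L)$. Moreover $|D:D\cap M|$ divides $|L:M|$, which divides $k!$.
\end{proof}

\section{Theorems \ref{main} and \ref{hall}}

We begin with a single prime and an arbitrary normal subgroup.

\begin{proposition}\label{local}
Let $T$ be a normal subgroup of $G$ with $\Pr^*(T,G)\ge\epsilon$, and let $P\in Syl_p(G)$. Then $P/O_p(PT)$ has exponent dividing $n\cdot n!$ and order dividing $n^{|\pi(T)|}\, n!$.
\end{proposition}

\begin{proof}
Put $L=PT$, and let $q$ range over the prime divisors of $|L|$ other than $p$. Since $|L:T|$ is a power of $p$, each $q$ lies in $\pi(T)$, and Sylow $q$-subgroups of $T$ are Sylow subgroups of $L$. Conjugating in $G$ the pair provided by the hypothesis, we find $Q_q\in Syl_q(T)$ with $\Pr(P,Q_q)\ge\epsilon$. Lemma \ref{commute} gives subgroups $A_q\le P$ and $B_q\le Q_q$, each of index at most $m$, such that $[A_q,B_q]=1$.

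Let $D$ be the intersection of the cores in $P$ of all the $A_q$ (with $D=P$ if $L=P$). Then $P/D$ embeds in a direct product of at most $|\pi(T)|$ groups of order dividing $m!=n$. So its exponent divides $n$ and its order divides $n^{|\pi(T)|}$.

The normalizer $N_L(D)$ contains $P$ and every $B_q$. Therefore its index in $L$ is prime to $p$, and for each $q$ the $q$-part of this index is at most $m$. It follows that $|L:N_L(D)|$ divides $m!=n$. By Lemma \ref{core}, the normal subgroup $DO_p(L)/O_p(L)$ of $P/O_p(L)$ has order dividing $n!$. The quotient by it is an image of $P/D$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\in Syl_p(G)$. Since $G/T$ is nilpotent, $PT$ is normal in $G$, so $O_p(PT)\le F(G)$. Thus the Sylow $p$-subgroup $PF(G)/F(G)$ of $G/F(G)$ is an image of $P/O_p(PT)$. Using Proposition \ref{local} for every $p$, we see that the exponent of $G/F(G)$ divides $n\cdot n!$, which proves (2), and that
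\begin{equation}\label{index}
|G:F(G)|\quad\text{divides}\quad n^{|\pi(G)|}\,n!.\tag{$*$}
\end{equation}

The hypothesis passes to $\bar G=G/F(G)$. Indeed, the quotient map takes $T$ onto $\gamma_\infty(\bar G)$ and Sylow subgroups onto Sylow subgroups. It cannot decrease commuting probabilities, because it preserves commutation and takes the uniform distribution on a subgroup to that on its image. By the bound on the exponent, every prime divisor of $|\bar G|$ is at most $n$. Applying \eqref{index} to $\bar G$, we conclude that $|G:F_2(G)|$ divides $n^n\,n!$. This proves (1).
\end{proof}

When a Hall subgroup is available, one application of Lemma \ref{commute} deals with all primes $q\ne p$ together.

\begin{lemma}\label{complement}
Let $P$ be a Sylow $p$-subgroup and $H$ a Hall $p'$-subgroup of a group $L$. If $\Pr(P,H)\ge\epsilon$, then $|P:O_p(L)|$ divides $n^2$.
\end{lemma}

\begin{proof}
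Take $A\le P$ and $B\le H$ as in Lemma \ref{commute}, and let $D$ be the core of $A$ in $P$. Then $|P:D|$ divides $n$. Since $N_L(D)$ contains $P$ and $B$, its index is at most $m$. By Lemma \ref{core}, the image of $D$ in $L/O_p(L)$ has order dividing $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
Given $p\in\pi(G)$, let $P$ and $H$ be as in the statement. Then $H$ is a Hall $p'$-subgroup of $PT$, so $|P:O_p(PT)|$ divides $n^2$ by Lemma \ref{complement}. As before, $O_p(PT)\le F(G)$. Hence $|G:F(G)|$ divides $n^2$.
\end{proof}

A familiar example shows that coprimality cannot be dropped from Lemma \ref{commute}.

\begin{example}{\rm
Let $H=K$ be extraspecial of order $2^{2k+1}$. Its conjugacy classes have size at most $2$, so $\Pr(H,K)\ge1/2$. Subgroups $A,B$ with $[A,B]=1$ have orthogonal images in the symplectic space $H/Z(H)$ of dimension $2k$. Therefore $|H:A|\,|K:B|\ge2^{2k}$.}
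\end{example}

\section{Theorem \ref{genfit}}

Only in this section do we use the following standard facts \cite[Theorems 9.7 and 9.8]{isaacs}: every finite group $X$ satisfies $[E(X),F(X)]=1$ and $C_X(F^*(X))\le F^*(X)$. We also use the inequality $\Pr(H_0,K)\ge\Pr(H,K)$ for $H_0\le H$. It holds because $\Pr(H,K)$ is the mean of $1/|y^H|$ over $y\in K$.

\begin{proof}[Proof of Theorem \ref{genfit}]
Write $E=E(G)$ and $F=F(G)$. Fix $P\in Syl_p(G)$ and put
$$D=O_p(PT),\qquad C=C_G(E\,O_{p'}(F)).$$
The subgroup $C$ is normal in $G$. It contains $D$, since $E\le E(PT)$ and $O_{p'}(F)$ is a normal $p'$-subgroup of $PT$.

We claim that $|C:N_C(D)|$ divides $n^2$. This index is prime to $p$, because $P\cap C\in Syl_p(C)$ normalizes $D$. Let $q\ne p$ be a prime. As $O_p(G)$ lies in every Sylow $p$-subgroup of $T$, there is $Q\in Syl_q(G)$ with $\Pr(O_p(G),Q)\ge\epsilon$. By Lemma \ref{complement}, the subgroup $Q_0=O_q(QO_p(G))$ has index dividing $n^2$ in $Q$. So $Q_0\cap C$ has index dividing $n^2$ in $Q\cap C\in Syl_q(C)$. Now $Q_0$ centralizes $O_p(G)$, so $Q_0\cap C$ centralizes $T$. It therefore lies in $T$ and normalizes $D$. This proves the claim.

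Since $O_p(C)\le F$, Lemma \ref{core} shows that $|DF/F|$ divides $(n^2)!$. Combining this with Proposition \ref{local} for every $p$, we find that $G/F$ has exponent dividing $n\cdot n!\,(n^2)!$ and order dividing $n^{|\pi(T)|}\,n!\,(n^2)!$. The first bound proves (1). It also shows that no prime divisor of $|G/F|$ exceeds $n^2$, so $|\pi(T)|\le s+n^2$. The second bound now proves (2).
\end{proof}

\end{document}
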